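\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}

\begin{document}

\title[A short proof of the convex Whitney extension theorems]{A short proof of the $C^{1,\omega}$ and $C^1$ Whitney extension theorems for convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C$ be a subset of $\mathbb{R}^n$ and let $\omega$ be a modulus of continuity. Azagra and Mudarra characterized the pairs $f:C\to\mathbb{R}$, $G:C\to\mathbb{R}^n$ that are the restrictions of a convex function of class $C^{1,\omega}(\mathbb{R}^n)$ and of its gradient. We give a self-contained proof of about one page. The extension is the supremum of a family of affine functions. By the parallelogram law, the average of two members of this family can be raised by a definite amount without leaving the family, and this forces the supremum to be smooth. The proof covers bounded and unbounded moduli, gives constants independent of $n$, and preserves the bound $\sup|G|$. The $C^1$ theorem for compact sets follows in a few lines.
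\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows, a modulus of continuity is a function $\omega:[0,\infty)\to[0,\infty)$ which is concave, strictly increasing, and tends to $0$ at $0$. Thus $\omega(\lambda t)\leq\lambda\omega(t)$ for $\lambda\geq 1$. If $\omega$ is bounded, we put $\omega^{-1}(s)=\infty$ for $s\geq\sup\omega$. In all cases $\omega^{-1}:[0,\infty)\to[0,\infty]$ is convex, continuous and nondecreasing, and it vanishes only at $0$.

Let $C\subseteq\Rn$ be nonempty. A \emph{jet} on $C$ is a pair of maps $f:C\to\R$, $G:C\to\Rn$, and an \emph{extension} of the jet is a differentiable function $F:\Rn\to\R$ with $F=f$ and $\nabla F=G$ on $C$. We write
$$
T_y(x)=f(y)+\langle G(y),x-y\rangle \qquad (y\in C,\ x\in\Rn).
$$
We denote by $M(G,C)\in[0,\infty]$ the least $M$ such that $|G(x)-G(y)|\leq M\omega(|x-y|)$ for all distinct $x,y\in C$. A differentiable function $F$ belongs to $C^{1,\omega}(\Rn)$ if $M(\nabla F,\Rn)<\infty$.

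The theorems of Whitney \cite{Whitney} and Glaeser \cite{Glaeser} describe the jets that have $C^1$ or $C^{1,\omega}$ extensions. Azagra and Mudarra \cite{AM} discovered that the existence of a \emph{convex} $C^{1,\omega}$ extension is governed by the inequality
\begin{equation}\tag{$CW^{1,\omega}$}
f(x)-T_y(x)\geq \eta\,|G(x)-G(y)|\,\omega^{-1}\Big(\frac{|G(x)-G(y)|}{2M}\Big),
\end{equation}
required for all $x,y\in C$, where $M>0$ and $\eta\in(0,1/2]$ are constants. Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $\omega$ be a modulus of continuity and let $(f,G)$ be a jet on an arbitrary nonempty set $C\subseteq\Rn$. Then $(f,G)$ has a convex extension of class $C^{1,\omega}(\Rn)$ if and only if it satisfies $(CW^{1,\omega})$ for some $M$ and $\eta$. More precisely:
\begin{enumerate}
\item If $F$ is such an extension, then $(CW^{1,\omega})$ holds with $\eta=1/2$ and every positive $M\geq M(\nabla F,\Rn)$.
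\item If $(CW^{1,\omega})$ holds with constants $M$ and $\eta$, then there is a convex extension $F$ such that
$$
M(\nabla F,\Rn)\leq \frac{2M}{\eta}
$$
and $\nabla F$ takes its values in the closed convex hull of $G(C)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{constants}
We quote \cite{AM} by the numbering of its version of September 8, 2016. There $G$ is taken to be nonconstant, and $(CW^{1,\omega})$ is written with $M=M(G,C)$. With this choice, part (2) is the sufficiency in \cite[Theorems 1.2 and 1.4]{AM}, with $4$ and $2/\eta$ in place of the dimensional constants $k(n)$ and $k(n,\eta)$. Part (1) is the necessity as proved in \cite[Proposition 3.2]{AM}.

If $\omega(t)=t^\alpha$ with $0<\alpha\leq1$, the condition depends only on $\eta M^{-1/\alpha}$, so in part (1) one can also take $M=M(G,C)$ after decreasing $\eta$. For a general modulus this is false (Example \ref{example}). The equivalence must therefore be stated with $M$ free, as it is in \cite[Theorem 1.5]{AM} and in \cite{DM}.

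Theorem \ref{main} also contains \cite[Theorem 1.5]{AM}, which uses the least constant $M_*\geq M(G,C)$ for which the inequality holds with $\eta=1$. Indeed, part (2) gives an extension with $M(\nabla F,\Rn)\leq 4M_*$. Conversely, since $\frac12\omega^{-1}(2s)\geq\omega^{-1}(s)$, part (1) gives $M_*\leq 2M(\nabla F,\Rn)$ for every convex extension $F$.
\end{remark}

We also obtain the other main result of \cite{AM}, Theorem 1.10 there, with the sharp Lipschitz constant due to Deck and Mudarra \cite{DM}.

\begin{theorem}\label{C1}
Let $(f,G)$ be a jet on a nonempty compact set $C\subset\Rn$, with $G$ continuous. Then $(f,G)$ has a convex extension $F\in C^1(\Rn)$ if and only if, for all $x,y\in C$,
\begin{gather}
f(x)\geq T_y(x), \tag{$C$}\\
f(x)=T_y(x)\implies G(x)=G(y). \tag{$CW^1$}
\end{gather}
In that case $F$ can be chosen with $\operatorname{Lip}(F)=\max_C|G|$.
\end{theorem}

Let us recall the earlier proofs. The one in \cite{AM} uses the Whitney--Glaeser theorem, a factorization of convex functions through coercive ones, a correction built on Whitney cubes, and the theorem of Kirchheim and Kristensen \cite{KK} on convex envelopes. The simplest proof we know of is that of Azagra, Le Gruyer and Mudarra \cite{ALM}, given for unbounded $\omega$ and developed further in \cite{AM2,DM}. It takes the convex envelope of
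$$
g(x)=\inf_{y\in C}\{T_y(x)+M\varphi(|x-y|)\},\qquad \varphi(t)=\int_0^t\omega(s)\,ds.
$$
After the hypothesis has been restated in terms of the Fenchel conjugate of $\varphi$, that proof has five steps:
\begin{enumerate}
\item[(a)] a smoothness estimate for $\varphi(|\cdot|)$, by duality or by differentiation;
\item[(b)] a bound for the second differences of $g$;
\item[(c)] the transfer of this bound to the convex envelope;
\item[(d)] a criterion that turns it into a modulus of continuity for the gradient;
\item[(e)] the comparison $T_y\leq g$, by Young's inequality, which yields the interpolation.
\end{enumerate}
For $\omega(t)=t$ there is another explicit formula in \cite{DHLL}, and Taylor, Hendrickx and Glineur \cite{THG} solved the interpolation problem by conjugation. Zoll and Grimmer \cite{ZG} have carried the conjugation method over to H\"older and more general classes. They use a calculus of inexactly smooth functions, which includes a version of (a) and a duality theorem.

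The proof given here works directly with the function
\begin{equation}\label{psi}
\psi(t)=\eta\,t\,\omega^{-1}\Big(\frac{t}{2M}\Big)
\end{equation}
that appears in the hypothesis. We consider affine functions $\ell$ such that
\begin{equation}\label{admissible}
\ell(y)+\psi(|\nabla\ell-G(y)|)\leq f(y)\quad\text{for all } y\in C,
\end{equation}
and take their supremum. Condition $(CW^{1,\omega})$ says exactly that every $T_y$ satisfies \eqref{admissible}, so the comparison in (e) needs no proof. Steps (a)--(d) are replaced by one observation: \emph{if $\ell_1$ and $\ell_2$ satisfy \eqref{admissible}, then so does their average raised by $\psi(|\nabla\ell_1-\nabla\ell_2|/2)$}. Two such functions that touch the supremum at nearby points must therefore have nearby slopes. No conjugates, second differences or results on convex envelopes are used.

What we contribute is this argument; the extension it produces is of the same type as those in \cite{ALM,THG,ZG} (see Remark \ref{formula}). The idea behind it is the classical duality between uniform convexity and uniform smoothness \cite[Chapter 3]{Zalinescu}. The observation above rests on the convexity of $\psi(\sqrt{\cdot}\,)$, a property shared by the dual kernels of \cite{ZG}, and on Lamperti's form of Clarkson's inequality \cite{Lamperti}, whose short proof we include. Restricting the slopes in order to control $\operatorname{Lip}(F)$ corresponds to the Lipschitz convex envelope of \cite{DM}. Our proofs are valid without change in real Hilbert spaces, but they do not cover the superreflexive spaces treated in \cite{ALM,DM}.

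In Section 2 we deduce Theorem \ref{C1} from Theorem \ref{main}. Section 3, which is independent of Section 2, contains the proof of Theorem \ref{main}.

\section{Proof of the $C^1$ result}

\subsection{Necessity}
If $F$ is a convex extension and $y\in C$, then $F-T_y\geq0$ on $\Rn$, which gives $(C)$. If $F-T_y$ vanishes at $x\in C$, it has a minimum there, so $G(x)=G(y)$.

\subsection{Sufficiency}
As in \cite{AM2}, we construct a modulus adapted to the jet; here it is easier to write down its inverse. By $(C)$,
$$
\langle G(y),x-y\rangle\leq f(x)-f(y)\leq\langle G(x),x-y\rangle\qquad(x,y\in C),
$$
so $f$ is continuous. For each integer $k\geq1$, the pairs $(x,y)\in C\times C$ with $|G(x)-G(y)|\geq1/k$ form a compact set. On this set the continuous function $f(x)-T_y(x)$ is positive, by $(C)$ and $(CW^1)$. Hence there is $c_k\in(0,1]$ such that
$$
f(x)-T_y(x)\geq c_k|G(x)-G(y)|^2\quad\text{whenever } |G(x)-G(y)|\geq 1/k.
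$$
The function $\rho(t)=\sup_k c_k\max\{t-1/k,0\}$ is finite and convex on $[0,\infty)$, and it vanishes only at $0$. It is therefore an increasing bijection of $[0,\infty)$, and $\omega=\rho^{-1}$ is a modulus of continuity. The last display and $(C)$ give
$$
f(x)-T_y(x)\geq |G(x)-G(y)|\,\omega^{-1}(|G(x)-G(y)|)\qquad (x,y\in C).
$$
So $(CW^{1,\omega})$ holds with $M=\eta=1/2$. Theorem \ref{main}(2) provides a convex $C^1$ extension $F$ with $\sup_{\Rn}|\nabla F|=\max_C|G|$. \qed

\section{Proof of the $C^{1,\omega}$ result}

\subsection{Necessity}
This is the argument of \cite[Proposition 3.2]{AM} in condensed form. Let $F$ and $M$ be as in Theorem \ref{main}(1), and let $x,y\in C$. We may assume that $d=|G(x)-G(y)|>0$. Since $d\leq M\omega(|x-y|)$, the number $t=\omega^{-1}(d/(2M))$ is finite. Put $z=x-t(G(x)-G(y))/d$. By convexity and the mean value theorem,
$$
T_y(z)\leq F(z)\leq T_x(z)+Mt\omega(t)=T_x(z)+td/2.
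$$
As $T_x(z)-T_y(z)=f(x)-T_y(x)-td$, we get $f(x)-T_y(x)\geq td/2$. This is $(CW^{1,\omega})$ with $\eta=1/2$. \qed

\subsection{Sufficiency}
The function $\psi:[0,\infty)\to[0,\infty]$ in \eqref{psi} is continuous and nondecreasing, and it vanishes only at $0$.

\begin{lemma}\label{parallelogram}
For all $u,v\in\Rn$,
$$
\psi\Big(\frac{|u+v|}{2}\Big)+\psi\Big(\frac{|u-v|}{2}\Big)\leq\frac{\psi(|u|)+\psi(|v|)}{2}.
$$
\end{lemma}

\begin{proof}
The convex function $t\mapsto\eta\,\omega^{-1}(t/(2M))$ is the supremum of its affine minorants $at-b$. It vanishes at $0$, so each of them has $b\geq0$. Hence $\theta(s):=\psi(\sqrt s)=\sup\,(as-b\sqrt s)$ is convex. Since $\theta(0)=0$, it follows that $\theta(r)+\theta(s)\leq\theta(r+s)$. By the parallelogram law,
\[
\theta\Big(\frac{|u+v|^2}{4}\Big)+\theta\Big(\frac{|u-v|^2}{4}\Big)
\leq\theta\Big(\frac{|u|^2+|v|^2}{2}\Big)\leq\frac{\theta(|u|^2)+\theta(|v|^2)}{2}.\qedhere
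\]
\end{proof}

Assume $(CW^{1,\omega})$, and let $K$ be the closed convex hull of $G(C)$. Call an affine function $\ell:\Rn\to\R$ \emph{admissible} if it satisfies \eqref{admissible} and $\nabla\ell\in K$. By hypothesis, $T_y$ is admissible for every $y\in C$. Define the convex function
$$
F(x)=\sup\{\ell(x):\ell\text{ is admissible}\},\qquad x\in\Rn.
$$

\medskip
\noindent{\bf Step 1: $F$ is finite and has the prescribed jet on $C$.}
Let $y\in C$ and $x\in\Rn$. If $\ell$ is admissible and $t=|\nabla\ell-G(y)|$, then \eqref{admissible} gives
$$
\ell(x)-T_y(x)\leq t|x-y|-\psi(t).
$$
The right side is negative unless $t\leq 2M\omega(|x-y|/\eta)$. Since $T_y$ is admissible, we obtain
$$
0\leq F(x)-T_y(x)\leq 2M|x-y|\,\omega(|x-y|/\eta).
$$
Thus $F$ is finite, $F(y)=f(y)$, and $\nabla F(y)=G(y)$.

\medskip
\noindent{\bf Step 2: averages can be raised.}
Let $\ell_1,\ell_2$ be admissible, with gradients $p_1,p_2$, and let $y\in C$. Average the two inequalities \eqref{admissible}, and apply Lemma \ref{parallelogram} to $u=p_1-G(y)$ and $v=p_2-G(y)$. This gives
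$$
\frac{\ell_1(y)+\ell_2(y)}{2}+\psi\Big(\frac{|p_1-p_2|}{2}\Big)+\psi\Big(\Big|\frac{p_1+p_2}{2}-G(y)\Big|\Big)\leq f(y).
$$
As $K$ is convex, $\frac12(\ell_1+\ell_2)+\psi(|p_1-p_2|/2)$ is admissible. It therefore lies below $F$, that is,
\begin{equation}\label{key}
2\psi\Big(\frac{|p_1-p_2|}{2}\Big)\leq 2F(x)-\ell_1(x)-\ell_2(x)\quad\text{for all }x\in\Rn.
\end{equation}

\medskip
\noindent{\bf Step 3: $F$ is of class $C^{1,\omega}$.}
Given $x\in\Rn$, choose admissible functions $\ell_j$ with $\ell_j(x)\to F(x)$. By \eqref{key}, their gradients form a Cauchy sequence; let $p(x)\in K$ be its limit. Then $\ell_j$ converges pointwise to
$$
\ell_x:=F(x)+\langle p(x),\cdot-x\rangle,
$$
which is admissible because $\psi$ is continuous.

Now let $x,z\in\Rn$ and $d=|p(x)-p(z)|$. Inequality \eqref{key} for the pair $\ell_x,\ell_z$, at the points $x$ and $z$, reads
\begin{equation}\label{two}
2\psi(d/2)\leq F(x)-\ell_z(x),\qquad 2\psi(d/2)\leq F(z)-\ell_x(z).
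\end{equation}
The right sides add up to $\langle p(x)-p(z),x-z\rangle\leq d|x-z|$. Hence
$$
2\eta\, d\,\omega^{-1}\Big(\frac{d}{4M}\Big)=4\psi(d/2)\leq d|x-z|,
$$
and, since $2\eta\leq1$,
$$
d\leq 4M\omega\Big(\frac{|x-z|}{2\eta}\Big)\leq\frac{2M}{\eta}\,\omega(|x-z|).
$$
Both right sides in \eqref{two} are nonnegative, so we also have
$$
0\leq F(x)-\ell_z(x)\leq d|x-z|=o(|x-z|)\quad\text{as }x\to z.
$$
Thus $F$ is differentiable everywhere, $\nabla F=p$ takes its values in $K$, and $M(\nabla F,\Rn)\leq2M/\eta$. This proves Theorem \ref{main}. \qed

\subsection{Two remarks and an example}
Nothing in this subsection is needed for the proofs above.

\begin{remark}\label{formula}
Taking the highest admissible function of each slope, we find
$$
F(x)=\max_{p\in K}\,\inf_{y\in C}\big\{f(y)+\langle p,x-y\rangle-\psi(|p-G(y)|)\big\}.
$$
The proof works for any closed convex set $K\supseteq G(C)$. If $\psi^*$ denotes the Fenchel conjugate of $\psi$, then \eqref{admissible} is equivalent to $\ell\leq T_y+\psi^*(|\cdot-y|)$ for all $y\in C$. So for $K=\Rn$, the function $F$ is the convex envelope of \cite{ALM}, with $\psi^*$ in place of $M\varphi$.
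\end{remark}

\begin{remark}
For $\omega(t)=t$, unequal weights recover the optimal constant of \cite{THG,ALM}. Here $\psi(t)=t^2/(2L)$ with $L=M/\eta$. For $0<\lambda<1$, the identity
$$
|(1-\lambda)u+\lambda v|^2+\lambda(1-\lambda)|u-v|^2=(1-\lambda)|u|^2+\lambda|v|^2
$$
shows, as in Step 2, that $(1-\lambda)\ell_x+\lambda\ell_z+\lambda(1-\lambda)\psi(d)$ is admissible. Evaluating at $x$, dividing by $\lambda$ and letting $\lambda\to0$, we get $\psi(d)\leq F(x)-\ell_z(x)$. Adding the symmetric inequality gives $d^2/L\leq d|x-z|$, so $\operatorname{Lip}(\nabla F)\leq L$.
\end{remark}

Finally, we show that $(CW^{1,\omega})$ is no longer necessary if one insists on $M=M(G,C)$, as was asserted in Remark \ref{constants}.

\begin{example}\label{example}
Let $\omega(0)=0$ and $\omega(t)=1/\log(1/t)$ for $0<t\leq e^{-2}$, and continue $\omega$ along its tangent line for $t>e^{-2}$. This is a modulus of continuity, with $\omega(1)\geq1/2$ and $\omega^{-1}(s)=e^{-1/s}$ for $0<s\leq1/2$. The function $F(u,v)=\int_0^{|u|}\omega(s)\,ds$ is convex on $\R^2$, and $M(\nabla F,\R^2)\leq2$. Let $(f,G)$ be the restriction of $(F,\nabla F)$ to
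$$
C=\{0\}\cup\{x_k: k=8,9,\dots\},\qquad x_k=(e^{-k},k).
$$
Then $G(0)=0$ and $G(x_k)=(1/k,0)$. Distinct points of $C$ are at distance at least $1$, so $0<M(G,C)\leq1/4$. If $(CW^{1,\omega})$ held with $M=M(G,C)$ and some $\eta>0$, the choice $x=x_k$, $y=0$ would give
$$
\frac{e^{-k}}{k}\geq f(x_k)\geq\frac{\eta}{k}\,\omega^{-1}\Big(\frac2k\Big)=\frac{\eta\, e^{-k/2}}{k}
$$
for all $k\geq8$, which is impossible.
\end{example}

\end{document}
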